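\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}

\title{Short Proofs for Yangians and Stokes Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Xu showed that a Yangian governs the formal solution of the quantum confluent hypergeometric system. We prove their theorem inside $U(\gl_\nu)$, from one grading and three commutators. We then obtain their commutation relations for the associated infinite products from a Fuchsian system in two variables, without the RLL relations of the Stokes matrices. Two of those commutation relations need an additional geometric hypothesis, which we supply.
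\end{abstract}

\section{Introduction}

Let $U=U(\gl_\nu)$ have generators $e_{ij}$ with $[e_{ij},e_{kl}]=\delta_{kj}e_{il}-\delta_{li}e_{kj}$, and put $\E=(e_{ij})$. Fix $\hbar\in\C\setminus\Q$ and $u=\operatorname{diag}(u_1,\dots,u_\nu)$ with distinct entries. The quantum confluent hypergeometric system is
\begin{equation}\label{sys}
\frac{dF}{dz}=(u-\hbar\E z^{-1})F .
\end{equation}
Tang and Xu \cite{TX} proved two theorems about it. The main one concerns its formal solution, and the second concerns the large-order limits of that solution. This note gives a short proof of each.

\subsection{Formal Solutions and the Yangian}

For $\lambda\ne0$ and $i,j\ne k$, set
\[
T_k(\lambda)_{ij}=\frac1{u_k-u_i}\Big((\lambda+\hbar(e_{kk}+1))\delta_{ij}-\hbar e_{ij}-\hbar^2\frac{e_{ik}e_{kj}}{\lambda}\Big).
\]

\begin{thm}[{\cite[Theorem 1.2]{TX}}]\label{main}
The system \eqref{sys} has exactly one formal solution
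\[
\hat F(z)=\Big(I+\sum_{p\ge1}H_pz^{-p}\Big)e^{uz}z^{-\hbar\delta\E},\qquad
\delta\E=\operatorname{diag}(e_{11},\dots,e_{\nu\nu}),
\]
with $H_p\in\operatorname{Mat}_\nu(U)$. For $i\ne k$ and $p\ge1$,
\begin{equation}\label{rec}
(H_1)_{ik}=-\frac{\hbar e_{ik}}{u_k-u_i},\quad
(H_{p+1})_{ik}=\sum_{j\ne k}T_k(p)_{ij}(H_p)_{jk},\quad
(H_p)_{kk}=\frac\hbar p\sum_{j\ne k}e_{kj}(H_p)_{jk}.
\end{equation}
Each $T_k$ satisfies the relations of $Y_\hbar(\gl_{\nu-1})$: for $i,j,a,b\ne k$,
\begin{equation}\label{RTT}
\frac1\hbar[T_k(\lambda)_{ij},T_k(\mu)_{ab}]
=\frac{T_k(\mu)_{aj}T_k(\lambda)_{ib}-T_k(\lambda)_{aj}T_k(\mu)_{ib}}{\lambda-\mu}.
\end{equation}
\end{thm}

The proof in \cite{TX} passes to finite-dimensional representations and specializes a formula for general block systems. It moves $e_{kk}$ across the coefficients by induction, and returns to $U$ because representations separate its elements. For \eqref{RTT} it invokes Olshanski's homomorphism \cite{Ol}, \cite[Theorem 1.12.1]{Mo}; a direct check is mentioned but not carried out.

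Our proof is Section \ref{sec2}, which uses only the defining relations of $U$. Grading the unknowns by $\operatorname{ad}e_{kk}$ before solving gives existence, uniqueness and \eqref{rec} in one step. The relation \eqref{RTT} reduces to three commutators.

\subsection{Commutation Relations of the Infinite Products}

Let $V$ be a finite-dimensional representation of $\gl_\nu$, and write $h_i=e_{ii}$, $q=e^{\pi\ii\hbar}$ and $\omega=q-q^{-1}$. Call $(s,t)$ \emph{admissible} if $s\neq t$ and the open segment $(u_s,u_t)$ contains no $u_k$. For such a pair put
\begin{equation}\label{lim}
\mathscr T_{st}=\lim_{p\to\infty}\frac{(u_t-u_s)^{p+1}}{p!}\,p^{\hbar(h_s-h_t-1)}(H_{p+1})_{st}\in\operatorname{End}V .
\end{equation}
By \eqref{rec}, this is a regularization of the product $T_t(p)\cdots T_t(1)$. We shall see that the limit exists when $u_s$ is strictly nearer to $u_t$ than every other $u_k$. In general it is read by analytic continuation (cf.\ \cite[\S3.1]{TX}): place $u_s$ on the segment close to $u_t$, then slide it back.

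Given a value $\theta_{st}$ of $\arg(u_t-u_s)$, put
\begin{equation}\label{S}
S_{st}=2\pi\ii\,(u_t-u_s)^{-\hbar(h_s-h_t-1)}\mathscr T_{st}.
\end{equation}
These are the Stokes multipliers of \eqref{sys} by \cite[Proposition 1.5]{TX}, a fact we neither use nor reprove. Call a closed triangle \emph{empty} if it contains no $u_k$ apart from its vertices.

\begin{thm}[{\cite[Theorem 1.6]{TX}, corrected}]\label{second}
Assume that the pairs on the left-hand sides below are admissible.
\begin{enumerate}
\item If $[u_{s_1},u_{t_1}]$ and $[u_{s_2},u_{t_2}]$ are disjoint, then $[S_{s_1t_1},S_{s_2t_2}]=0$.
\item Suppose these segments cross at an interior point $o$, with $\theta_{s_2t_2}-\theta_{s_1t_1}\in(0,\pi)$. If the triangles $u_{s_1}ou_{t_2}$ and $u_{s_2}ou_{t_1}$ are empty, then
\[
[S_{s_1t_1},S_{s_2t_2}]=\omega\,S_{s_1t_2}S_{s_2t_1}.
\]
\item For distinct $s,m,t$:
\begin{enumerate}
\item $q^{\pm1}S_{sm}S_{mt}-S_{mt}S_{sm}=-\omega S_{st}$, if $\pm(\theta_{mt}-\theta_{sm})\in(0,\pi)$ and $u_su_mu_t$ is empty;
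\item $S_{ms}S_{mt}=qS_{mt}S_{ms}$, if $\theta_{mt}-\theta_{ms}\in(0,\pi)$;
\item $S_{sm}S_{tm}=qS_{tm}S_{sm}$, if $\theta_{tm}-\theta_{sm}\in(0,\pi)$;
\item $qS_{st}S_{ts}-q^{-1}S_{ts}S_{st}=\omega\,(q^{2(h_s-h_t)}-1)$, if $\theta_{ts}=\theta_{st}+\pi$.
\end{enumerate}
\end{enumerate}
In 2 and 3(a), the arguments on the right are taken between the two arguments on the left.
\end{thm}

\begin{rmk}
This is the form of the relations in \cite[\S5.2]{TX}. Substituting \eqref{S} and using $[h_k,\mathscr T_{st}]=(\delta_{ks}-\delta_{kt})\mathscr T_{st}$ gives the form displayed in \cite[Theorem 1.6]{TX}, up to a misprinted order of factors in 3(c). The emptiness hypotheses are absent there, and the theorem is false without them (Remark \ref{counter}). For arbitrary triangles we prove \eqref{cross} and \eqref{corner}, in which broken paths replace the segments on the right.
\end{rmk}

In \cite{TX} these relations are deduced from Xu's RLL theorem \cite{X1}, through difference systems and a path algebroid. The RLL theorem and its extensions \cite{LWX,X2} rest on the asymptotic analysis of an irregular system in two variables. We keep the idea of a second variable but work in the Borel plane, where all singularities are regular. The relations then follow from the quadratic equation satisfied by the exchange of two points.

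Several ingredients are borrowed. The one-variable Fuchsian system and its connection coefficients go back to \cite{BJL}, and they are combined with Darboux's method in \cite{TX}. The Picard--Lefschetz identity \eqref{PL} appears in \cite{KSS,TX}. Alekseev, Naef and Ren \cite{ANR} study crossing paths by a two-point Knizhnik--Zamolodchikov equation. Felder and Wieczerkowski \cite{FW} realize quantum group generators by adding and removing points. Identity \eqref{Bern} is Bernstein's relation in the affine Hecke algebra \cite{Lu}.

\medskip
Section \ref{sec2} proves Theorem \ref{main} and is independent of the rest. Section \ref{sec3} introduces the Fuchsian systems and computes the limit \eqref{lim}. Section \ref{sec4} establishes the exchange rules, and Section \ref{sec5} deduces Theorem \ref{second}.

\section{Proof of Theorem \ref{main}}\label{sec2}

Fix $k$ throughout this section.

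\subsection{The Formal Solution}

Put $H_0=I$. Comparing coefficients of $z^{-p-1}$, the $k$-th column of \eqref{sys} is equivalent to
\begin{equation}\label{coef}
(u_k-u_i)(H_{p+1})_{ik}=p(H_p)_{ik}+\hbar(H_p)_{ik}e_{kk}-\hbar\sum_je_{ij}(H_p)_{jk}\qquad(p\ge0,\ 1\le i\le\nu).
\end{equation}
Write $U=\bigoplus_{d\in\Z}U_d$, where $U_d=\{x: xe_{kk}=(e_{kk}-d)x\}$. Say that a column has \emph{degree} $d$ if its $k$-th entry lies in $U_d$ and its other entries lie in $U_{d-1}$. Since $e_{ij}\in U_{\delta_{ik}-\delta_{jk}}$, the equations \eqref{coef} split by degree. Let $x_p$ be the degree $d$ part of the $k$-th column of $H_p$, and put $\lambda=p-\hbar d$. Then \eqref{coef} reads
\begin{align*}
\lambda x_{p,k}&=\hbar\sum_{j\ne k}e_{kj}x_{p,j},\\
(u_k-u_i)x_{p+1,i}&=(\lambda+\hbar(e_{kk}+1))x_{p,i}-\hbar\sum_{j\ne k}e_{ij}x_{p,j}-\hbar e_{ik}x_{p,k}\qquad(i\ne k).
\end{align*}
At $p=0$ the first equation holds automatically. The second gives $x_{1,i}=-\hbar e_{ik}/(u_k-u_i)$ if $d=0$, and $x_{1,i}=0$ otherwise.

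For $p\ge1$ we have $\lambda\ne0$, because $\hbar\notin\Q$. So the first equation determines $x_{p,k}$, and the second becomes
\[
x_{p+1,i}=\sum_{j\ne k}T_k(p-\hbar d)_{ij}\,x_{p,j}.
\]
Hence each degree has exactly one solution. It is zero for $d\ne0$, and it is \eqref{rec} for $d=0$.

\subsection{The Yangian Relation}

In this subsection $i,j,a,b\ne k$. Every term of \eqref{RTT} contains the scalar $(u_k-u_i)^{-1}(u_k-u_a)^{-1}$. We may therefore replace $T_k$ by
\[
L(\lambda)=\lambda I-\hbar W-\hbar^2\lambda^{-1}B,\qquad W_{ij}=e_{ij}-(e_{kk}+1)\delta_{ij},\qquad B_{ij}=e_{ik}e_{kj}.
\]
Introduce the antisymmetric bilinear expression $\{X,Y\}=X_{aj}Y_{ib}-Y_{aj}X_{ib}$. We claim that
\begin{equation}\label{three}
[W_{ij},W_{ab}]=\{I,W\},\qquad [W_{ij},B_{ab}]=[B_{ij},W_{ab}]=\{I,B\},\qquad [B_{ij},B_{ab}]=\{B,W\}.
\end{equation}
The first two hold because $e_{kk}$ commutes with the entries of $W$ and $B$, and $[e_{ij},X_{ab}]=\delta_{aj}X_{ib}-\delta_{ib}X_{aj}$ for $X=W,B$. For the third, the $e_{ik}$ commute with one another, and so do the $e_{kj}$. Thus
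\begin{align*}
[B_{ij},B_{ab}]&=e_{ik}[e_{kj},e_{ak}]e_{kb}-e_{ak}[e_{kb},e_{ik}]e_{kj}\\
&=-e_{ik}(W_{aj}+\delta_{aj})e_{kb}+e_{ak}(W_{ib}+\delta_{ib})e_{kj}\\
&=-(W_{aj}e_{ik}-\delta_{ij}e_{ak})e_{kb}+e_{ak}(e_{kj}W_{ib}-\delta_{ij}e_{kb})=\{B,W\}.
\end{align*}
Expanding by bilinearity and then using \eqref{three}, we get
\[
\frac{\{L(\mu),L(\lambda)\}}{\lambda-\mu}
=\hbar\{I,W\}+\hbar^2\Big(\frac1\lambda+\frac1\mu\Big)\{I,B\}+\frac{\hbar^3}{\lambda\mu}\{B,W\}
=\frac1\hbar[L(\lambda)_{ij},L(\mu)_{ab}].
\]
This is \eqref{RTT}, and Theorem \ref{main} is proved.\qed

\section{Fuchsian Systems in the Borel Plane}\label{sec3}

We quote two classical results.
\begin{itemize}
\item \emph{Normal form} \cite{YT}. Let $x_i\partial_iY=R_i(x)Y$ be an integrable system in one or two variables, with $R_i$ holomorphic at $0$. Suppose no two eigenvalues of any $R_i(0)$ differ by a nonzero integer. Then there is a unique fundamental solution $G(x)\prod_ix_i^{R_i(0)}$ with $G$ holomorphic at $0$ and $G(0)=I$.
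\item \emph{Darboux's theorem} \cite[Chapter VI]{FS}. Let $g$ be holomorphic at every point of the closed unit disc except $\zeta=1$. Suppose that near this point $g=(1-\zeta)^bg_1+g_2$, with $g_1,g_2$ holomorphic and $b\notin\Z$. Then the $p$-th Taylor coefficient of $g$ is $p^{-b-1}\big(g_1(1)/\Gamma(-b)+o(1)\big)$.
\end{itemize}

Adding the same central operator to all $e_{ii}$ changes neither \eqref{rec} nor any term of Theorem \ref{second}. We may thus assume that $\sum_ie_{ii}$ acts on $V$ by a scalar $\nu\kappa$, with $\hbar\kappa\notin\Q+\hbar\Q$. The $h_i$ are then diagonalizable, with eigenvalues in $\kappa+\Q$. For $n,n'\in\kappa+\Q$ we have
\begin{equation}\label{gen}
\hbar n\notin\Z,\qquad\text{and}\qquad \hbar(n-n')\notin\Z\ \text{ if }n\ne n'.
\end{equation}

\subsection{The One-Point and Two-Point Systems}

Let $\varepsilon_i$ be the standard basis of $\C^\nu$, and let $E_{ij}$ be the matrix units. For a function $y$ with values in $V\otimes\C^\nu$, consider
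\begin{equation}\label{one}
\partial_\xi y=\hbar(\xi-u)^{-1}\E\,y .
\end{equation}
On $V\otimes\C^\nu\otimes\C^\nu$, let $P$ interchange the two copies of $\C^\nu$. A superscript $(r)$ means that a matrix acts on the $r$-th copy. With $K_r=\E^{(r)}-P$, consider
\begin{equation}\label{two}
\partial_\xi Y=\hbar\Big((\xi-u^{(1)})^{-1}K_1+\frac P{\xi-\eta}\Big)Y,\qquad
\partial_\eta Y=\hbar\Big((\eta-u^{(2)})^{-1}K_2+\frac P{\eta-\xi}\Big)Y .
\end{equation}

\begin{lem}
The system \eqref{two} is integrable.
\end{lem}

\begin{proof}
The cross derivatives of the two coefficients agree, so we must show that the coefficients commute. The relations of $\gl_\nu$ say that $[\E^{(1)},\E^{(2)}]=(\E^{(1)}-\E^{(2)})P$, that is, $\E^{(1)}K_2=\E^{(2)}K_1$. Put $a_r=(\xi-u^{(r)})^{-1}$ and $b_r=(\eta-u^{(r)})^{-1}$, so that $a_r-b_r=(\eta-\xi)a_rb_r$. Then
\[
[a_1K_1,b_2K_2]=(a_2b_2K_2-a_1b_1K_1)P=\frac{[a_1K_1+b_2K_2,P]}{\xi-\eta},
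\]
which is the required identity.
\end{proof}

Let $X=\C\setminus\{u_1,\dots,u_\nu\}$. Put $\LL_0=V$, and let $\LL_1$ and $\LL_2$ be the local systems of solutions of \eqref{one} and \eqref{two}. The symmetry $Y(\xi,\eta)\mapsto PY(\eta,\xi)$ makes $\LL_2$ a local system on \emph{unordered} pairs of distinct points of $X$. A motion of the points and the analytic continuation along it are denoted by the same letter, and they compose from right to left.

Extend $h_m$ to $\LL_1$ and $\LL_2$ as $e_{mm}-\sum_rE^{(r)}_{mm}$. This operator commutes with the systems, and its eigenvalues lie in $\kappa+\Q$.

\subsection{Creating and Removing a Point}

\begin{lem}\label{create}
Let $r\in\{0,1\}$, and let the last variable $\eta$ of $\LL_{r+1}$ be near $u_m$. For $f\in\LL_r$ with $h_mf=nf$, there is a unique solution
\[
\iota_mf=\frac{(\eta-u_m)^{\hbar n}}{\Gamma(1+\hbar n)}\big(f\otimes\varepsilon_m+O(\eta-u_m)\big)\in\LL_{r+1}
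\]
in which the bracket is holomorphic at $\eta=u_m$. Extend $\iota_m$ linearly. Then $\iota_m$ is injective, and $\LL_{r+1}$ is the direct sum of its image and the solutions holomorphic at $\eta=u_m$.
\end{lem}

\begin{proof}
The residue at $\eta=u_m$ is $\hbar R$, where $R=E_{mm}\E$ for $r=0$ and $R=E^{(2)}_{mm}K_2$ for $r=1$. The image of $R$ consists of vectors $f\otimes\varepsilon_m$, and $R(f\otimes\varepsilon_m)=h_mf\otimes\varepsilon_m$. Since $h_m$ is invertible and diagonalizable, $R$ is diagonalizable. By \eqref{gen} the normal form applies.

It splits the solutions into holomorphic ones and those of the form $(\eta-u_m)^{\hbar n}(Y_0+O(\eta-u_m))$ with $n\ne0$. The latter are determined by $Y_0$. The $\eta$-equation forces $RY_0=nY_0$, so $Y_0=f\otimes\varepsilon_m$ with $h_mf=nf$, and the initial value of $f$ is otherwise arbitrary.

If $r=1$, restrict the $\xi$-equation to $\eta=u_m$. Its two terms containing $P$ cancel on $f\otimes\varepsilon_m$, and what remains is \eqref{one} for $f$.
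\end{proof}

Define $\varrho_m:\LL_{r+1}\to\LL_r$ to be zero on the holomorphic solutions and to satisfy
\[
\varrho_m\iota_m=q^{-h_m}-q^{h_m}.
\]
Both maps depend on a choice of $\arg(\eta-u_m)$. The map $\iota_m$ lowers $h_m$ by one, $\varrho_m$ raises it by one, and both commute with the other $h_i$. By the uniqueness in Lemma \ref{create}, \emph{both commute with any motion of the other point}, provided that $\eta$ is kept closer to $u_m$ than that point.

Let $M$ be the counterclockwise monodromy of $\eta$ around $u_m$. It is the identity on holomorphic solutions, and $M\iota_m=\iota_mq^{2h_m}$. Hence
\begin{equation}\label{mono}
\iota_mq^{h_m}\varrho_m=1-M,\qquad \varrho_mM=q^{2h_m}\varrho_m .
\end{equation}

\subsection{Darboux's Method}

Let $\gamma$ be a path in $X$ from $u_t$ to $u_s$, straight near its ends. Equip it with a value $\theta$ of $\arg(u_t-\xi)$ at the start and a value of $\arg(\xi-u_s)$ at the end. Define
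\[
S(\gamma)=\varrho_s\,\gamma\,\iota_tq^{h_t}\in\operatorname{End}V,
\]
where $\iota_t$ uses $\arg(\xi-u_t)=\theta-\pi$. The factor $q^{h_t}$ converts $(\xi-u_t)^{\hbar n}$ into $(u_t-\xi)^{\hbar n}$. If we use $\arg(\xi-u_t)=\theta+\pi$ instead, this factor becomes $q^{-h_t}$. The operator $S(\gamma)$ is unchanged when $\gamma$ and its two arguments are deformed continuously.

\begin{pro}\label{Darboux}
Let $(s,t)$ be admissible, and let $\gamma_{st}$ be the segment from $u_t$ to $u_s$, with both arguments equal to $\theta_{st}$. Then $\mathscr T_{st}$ is well defined and $S_{st}=S(\gamma_{st})$.
\end{pro}

\begin{proof}
The operator $S(\gamma_{st})$ is analytic in $u_s$ as this point slides along the segment, because the local solutions depend analytically on $u$. We may thus assume that $u_s$ is strictly nearest to $u_t$.

Take $v\in V$ of weight $\mu$, and put $a=\hbar\mu_t$, $b=\hbar(\mu_s+1)$ and $w=u_t-u_s$. By \eqref{coef}, the series
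\[
y=\sum_{p\ge0}(H_p)_{*t}\,v\,\frac{(u_t-\xi)^{p+a}}{\Gamma(p+1+a)}
\]
solves \eqref{one} formally. The singularity is regular, so the series converges, and $y=\iota_tq^{h_t}v$. By the definition of $\varrho_s$ and the reflection formula for $\Gamma$, its $s$-th component near $u_s$ is
\[
y_s=(\xi-u_s)^b\Big(\frac{\Gamma(-b)}{2\pi\ii}S(\gamma_{st})v+O(\xi-u_s)\Big)+\text{holomorphic}.
\]
Put $u_t-\xi=w\zeta$ and apply Darboux's theorem to $(w\zeta)^{-a}y_s$. Since $\Gamma(p+1+a)\sim(p-1)!\,p^{a+1}$, we obtain
\[
\lim_{p\to\infty}\frac{w^p}{(p-1)!}\,p^{b-a}(H_p)_{st}v=\frac{w^{b-a}}{2\pi\ii}S(\gamma_{st})v .
\]
These vectors have weight $\mu+\varepsilon_s-\varepsilon_t$, on which $\hbar(h_s-h_t-1)$ acts by $b-a$.
\end{proof}

\section{Exchange Rules}\label{sec4}

Let $\sigma$ denote the counterclockwise exchange of two points joined by a segment in $X$, performed close to that segment.

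\begin{lem}\label{rules}
\begin{enumerate}
\item[(i)] $\sigma-\sigma^{-1}=\omega$.
\item[(ii)] For $a\ne b$, each of $\iota_a,\varrho_a$ commutes with each of $\iota_b,\varrho_b$.
\item[(iii)] Let both points lie near $u_m$ on one ray from $u_m$, with the same argument. Then
\[
\sigma\iota_m\iota_m=q\,\iota_m\iota_m,\qquad
\varrho_m\varrho_m\sigma=q\,\varrho_m\varrho_m,\qquad
\varrho_m\sigma\iota_m=\iota_m\varrho_m+\omega q^{-h_m}.
\]
Here $\iota_m$ always creates the inner point, and $\varrho_m$ always removes it.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Slide the two points together. Near the diagonal the normal form gives a fundamental solution $G(\xi,\eta)(\xi-\eta)^{\hbar P}$, and its uniqueness gives $PG(\eta,\xi)P=G(\xi,\eta)$. So $\sigma$ acts as $Pe^{\pi\ii\hbar P}$, which is diagonalizable with eigenvalues $q$ and $-q^{-1}$.

(ii) Let $v\in V$ have weight $\mu$. The vector $v\otimes\varepsilon_a\otimes\varepsilon_b$ is an eigenvector of the residues at $\xi=u_a$ and $\eta=u_b$, with eigenvalues $\hbar\mu_a$ and $\hbar\mu_b$. The normal form at $(u_a,u_b)$ thus gives a solution
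\[
\frac{(\xi-u_a)^{\hbar\mu_a}(\eta-u_b)^{\hbar\mu_b}}{\Gamma(1+\hbar\mu_a)\Gamma(1+\hbar\mu_b)}\,G(\xi,\eta)(v\otimes\varepsilon_a\otimes\varepsilon_b).
\]
By Lemma \ref{create} it equals $\iota_b\iota_av$, and by symmetry it equals $\iota_a\iota_bv$.

Next, $Z\in\{\iota_a,\varrho_a\}$ commutes with the monodromy of the other point around $u_b$, hence with $\iota_bq^{h_b}\varrho_b$ by \eqref{mono}. Since $\iota_b$ is injective, if $Z$ commutes with $\iota_b$ then it commutes with $\varrho_b$. Apply this to $Z=\iota_a$, interchange $a$ and $b$, and then apply it to $Z=\varrho_a$.

(iii) We omit the index $m$. Let $D$ be the monodromy of the inner point around $u_m$. Then $D'=\sigma D\sigma$ takes the outer point around both $u_m$ and the inner point. Hence $D'\iota=\iota M$ and $\varrho D'=M\varrho$. From (i),
\begin{equation}\label{Bern}
\sigma D'-D\sigma=\omega D'=D'\sigma-\sigma D .
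\end{equation}
Work on the part of $\LL_2$ where $h=n-1$. There $D\iota=q^{2n}\iota$, $\varrho D=q^{2n}\varrho$, and $D$ has only the eigenvalues $1$ and $q^{2n}$. By \eqref{gen}, $q^{2n+2}-D$ is invertible.

Since $D'\iota\iota=q^{2n+2}\iota\iota$, the first equality of \eqref{Bern} gives
\[
(q^{2n+2}-D)\,\sigma\iota\iota=\omega q^{2n+2}\iota\iota=(q^{2n+2}-D)\,q\,\iota\iota .
\]
Since $\varrho\varrho D'=q^{2n+2}\varrho\varrho$, the second gives $\varrho\varrho\sigma(q^{2n+2}-D)=q\varrho\varrho(q^{2n+2}-D)$. This proves the first two rules.

Finally, place the first equality of \eqref{Bern} between $\varrho$ and $\iota$. On the part of $\LL_1$ where $h=n$,
\[
\varrho\sigma\iota\,(M-q^{2n})=\omega(q^{-n}-q^n)M .
\]
On holomorphic solutions $M=1$, so $\varrho\sigma\iota=\omega q^{-n}$, while $\iota\varrho=0$. On the image of $\iota$ we have $M=q^{2n+2}$, so $\varrho\sigma\iota=q^{1-n}-q^{1+n}$, while $\iota\varrho=q^{-n-1}-q^{n+1}$. In both cases $\varrho\sigma\iota-\iota\varrho=\omega q^{-n}$.
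\end{proof}

\section{Proof of Theorem \ref{second}}\label{sec5}

By Proposition \ref{Darboux}, $S_{st}=S(\gamma_{st})$. Let $\gamma_r$ be a path from $u_{t_r}$ to $u_{s_r}$, for $r=1,2$. If $t_1\ne s_2$, Lemma \ref{rules}(ii) lets us create both points before removing either:
\begin{equation}\label{prod}
S(\gamma_1)S(\gamma_2)=\varrho_{s_1}\varrho_{s_2}\,(\gamma_1\gamma_2)\,\iota_{t_1}\iota_{t_2}\,q^{h_{t_1}+h_{t_2}-\delta_{t_1t_2}} .
\end{equation}
Here $\gamma_1\gamma_2$ is the braid that moves one point along $\gamma_2$ and then the other along $\gamma_1$. To compare braids, recall that a two-point braid in a simply connected domain is determined by its ends and by the angle through which the difference of the points turns.

\subsection{Four Distinct Endpoints}

\emph{Relation 1.} If the paths are disjoint, the braids $\gamma_1\gamma_2$ and $\gamma_2\gamma_1$ are homotopic. Then \eqref{prod} and Lemma \ref{rules}(ii) show that $S(\gamma_1)$ and $S(\gamma_2)$ commute.

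\emph{Relation 2.} Take $\gamma_r=\gamma_{s_rt_r}$. In the two braids, the difference of the points passes on opposite sides of $0$. It goes counterclockwise in $\gamma_1\gamma_2$, because $\theta_{s_2t_2}-\theta_{s_1t_1}\in(0,\pi)$. Thus
\[
\gamma_1\gamma_2=\beta''\sigma\beta',\qquad \gamma_2\gamma_1=\beta''\sigma^{-1}\beta',
\]
where $\beta'$ brings both points near $o$ and $\beta''$ takes them away. The braid $\beta''\beta'$ follows the broken paths $\gamma':u_{t_2}\to o\to u_{s_1}$ and $\gamma'':u_{t_1}\to o\to u_{s_2}$, rounded at $o$ so as to be disjoint. By Lemma \ref{rules}(i) and \eqref{prod},
\begin{equation}\label{cross}
[S_{s_1t_1},S_{s_2t_2}]=\omega\,S(\gamma')S(\gamma'').
\end{equation}
If the triangles are empty, $\gamma'$ and $\gamma''$ deform to $\gamma_{s_1t_2}$ and $\gamma_{s_2t_1}$, with the stated arguments.

\subsection{Common Endpoints}

\emph{Relations 3(b) and 3(c).} In 3(c), both segments start at $u_m$. Slide the two initial points onto a ray between the segments. In $S_{sm}S_{tm}$ the outer point goes to $u_t$ and the inner one to $u_s$; in $S_{tm}S_{sm}$ the roles are reversed. The direction of $u_t$ is counterclockwise from that of $u_s$, so the difference of the points turns through $\pi$ more in the first braid. The first braid is therefore the second preceded by $\sigma$. Now use \eqref{prod} and $\sigma\iota_m\iota_m=q\iota_m\iota_m$.

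In 3(b), both segments end at $u_m$. The point from $u_t$ ends as the inner one in $S_{ms}S_{mt}$, and as the outer one in $S_{mt}S_{ms}$. By the same count, the first braid is the second followed by $\sigma$. Use $\varrho_m\varrho_m\sigma=q\varrho_m\varrho_m$.

\emph{Relation 3(a).} Assume only that $|\theta_{mt}-\theta_{sm}|<\pi$. Let $B^\pm$ move a point around $u_m$, changing $\arg(\xi-u_m)$ from $\theta_{mt}$ to $\theta_{sm}\pm\pi$. Then $B^+=B^-M$. The two detours of the broken line $u_t\to u_m\to u_s$ give the operators
\[
S^\pm=\varrho_s\gamma_{sm}B^\pm\gamma_{mt}\iota_tq^{h_t}.
\]
By \eqref{mono},
\begin{equation}\label{PL}
S_{sm}S_{mt}=\varrho_s\gamma_{sm}B^-(\iota_mq^{h_m}\varrho_m)\gamma_{mt}\iota_tq^{h_t}=S^--S^+ .
\end{equation}

Apply \eqref{prod} to the opposite product and reorder the motions as follows. A point comes from $u_t$ to a position near $u_m$. An inner point is created on the same ray, turns clockwise to the argument $\theta_{sm}-\pi$, and moves outward while the first point moves inward. This motion near $u_m$ is homotopic to $\sigma$ followed by $B^-$ on the outer point. Hence
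\[
S_{mt}S_{sm}=\varrho_s\gamma_{sm}B^-(\varrho_m\sigma\iota_mq^{h_m})\gamma_{mt}\iota_tq^{h_t}.
\]
By Lemma \ref{rules}(iii) and \eqref{mono}, the bracket equals $q^{-1}(1-M)+\omega=q-q^{-1}M$. So $S_{mt}S_{sm}=qS^--q^{-1}S^+$, and with \eqref{PL} this gives
\begin{equation}\label{corner}
q^{\pm1}S_{sm}S_{mt}-S_{mt}S_{sm}=-\omega S^\pm .
\end{equation}
If $\pm(\theta_{mt}-\theta_{sm})\in(0,\pi)$, then $B^\pm$ turns through less than $\pi$, so its detour runs inside the triangle $u_su_mu_t$. When the triangle is empty, $S^\pm=S_{st}$.

\emph{Relation 3(d).} On the segment $\gamma=\gamma_{st}$, use the arguments $\arg(\xi-u_s)=\theta_{st}$ and $\arg(\xi-u_t)=\theta_{st}+\pi$. Put
\[
J=\varrho_s\gamma\iota_t,\qquad J'=\varrho_t\gamma^{-1}\iota_s,\qquad N=\varrho_s\varrho_t\,\sigma\,\iota_t\iota_s ,
\]
so that $S_{st}=Jq^{-h_t}$ and $S_{ts}=J'q^{h_s}$. Perform the exchange in $N$ near $u_t$. Lemma \ref{rules}(iii) gives
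\[
N=\varrho_s\gamma(\varrho_t\sigma\iota_t)\gamma^{-1}\iota_s=JJ'+\omega q^{-h_t}(q^{-h_s}-q^{h_s}).
\]
By Lemma \ref{rules}(ii), $N$ is symmetric in $s$ and $t$, so also $N=J'J+\omega q^{-h_s}(q^{-h_t}-q^{h_t})$. Subtracting, $[J,J']=\omega(q^{h_s-h_t}-q^{h_t-h_s})$. Therefore
\[
qS_{st}S_{ts}-q^{-1}S_{ts}S_{st}=[J,J']\,q^{h_s-h_t}=\omega\,(q^{2(h_s-h_t)}-1).
\]
This completes the proof of Theorem \ref{second}.\qed

\begin{rmk}\label{counter}
Take $\nu=4$ and $V=\C^4$, with the fourth point $u_k$ in the interior of the triangle $u_su_mu_t$. The inner detour at $u_m$ and the segment $\gamma_{st}$ pass on opposite sides of $u_k$. By \eqref{PL}, applied at $u_k$, their operators differ by $\pm S_{sk}S_{kt}$. By weights, each $S_{ij}$ is a multiple of $e_{ij}$, and it is nonzero by 3(d). So $S_{sk}S_{kt}\ne0$, and \eqref{corner} shows that 3(a) fails for this triangle.
\end{rmk}

\end{document}
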